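\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ci}{\mathrm{C}^\infty}
\newcommand{\EFT}{1|1\text{-}\mathsf{EFT}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sq}{\mathfrak{s}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\ind}{ind}
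\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tran}{Tran}

\begin{document}

\title{Gauged $1|1$-dimensional Euclidean field theories\\ are cocycles for equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that concordance classes of gauged $1|1$-dimensional Euclidean field theories over a manifold with a proper Lie group action form its equivariant K-theory, real or complex, in every degree.
This is the equivariant Stolz--Teichner conjecture in dimension~$1|1$, formulated with the cutting laws of Berwick-Evans and Pavlov and with Fr\'echet state spaces.
We assume no self-adjointness and no estimates on the generator of a theory.
Their role is taken over by one argument, which cuts a long superpath into pieces that lie in a single compact family.
\end{abstract}

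\tableofcontents

\section{Introduction}

This paper classifies, up to deformation, supersymmetric quantum mechanics coupled to a background gauge field.
Let a Lie group~$G$ act on a manifold~$X$.
Following Stolz and Teichner~\cite[\S1.7]{ST11}, a \emph{gauged} field theory over~$X$ is evaluated on bordisms that carry a principal $G$-bundle, a connection, and an equivariant map from the bundle to~$X$.
Two theories are \emph{concordant} if they are the ends of a theory over $X\times\R$.
The Stolz--Teichner program predicts that in dimension~$1|1$ the concordance classes form equivariant K-theory; see \cite[\S1.5]{ST11} for the trivial group and \cite{BBS} for the equivariant conjecture.
We write $\EFT^n_G[X]$ for the monoid, under direct sum, of concordance classes of degree~$n$ theories in the sense of Definition~\ref{def:eft}.

\begin{thm}\label{thma}
Let $G$ be a Lie group acting properly on a manifold~$X$, and let $n\in\Z$.
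There is an isomorphism, natural in~$X$,
$$\ind\colon\EFT^n_G[X]\longrightarrow\K^n_G(X).$$
Here $\K_G$ is representable equivariant K-theory, real or complex according to the ground field of the theories.
\end{thm}

When $G$ and~$X$ are compact and $n=0$, the inverse sends an equivariant vector bundle with invariant connection to its parallel transport.
In particular, theories over the point give the representation ring of~$G$, and not its completion.
When $G$ is discrete, Theorem~\ref{thma} computes field theories over the orbifold $X/\!\!/G$.
For noncompact Lie groups, equivariant vector bundles need not generate $\K^0_G(X)$ \cite{LO,EM}, but field theories still represent every class.

The idea behind Theorem~\ref{thma} is Witten's~\cite{Witten}: an index obstructs the breaking of supersymmetry.
On constant paths a field theory is generated by an odd operator~$Q$, its \emph{supercharge}.
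We call the theory \emph{gapped} if every eigenvalue~$\lambda$ of~$Q$, at every point of~$X$, satisfies $\re\lambda^2>0$.
The substance of Theorem~\ref{thma} is that there is no further obstruction.

\begin{thm}\label{thmb}
A gapped field theory is concordant to zero.
A field theory has index zero if and only if it becomes gapped after adding a theory concordant to zero and perturbing by a nuclear operator.
\end{thm}

\subsection{What makes a concordance difficult to construct?}

The index sees only constant paths, whereas a concordance must be defined on all of them.
On a general path, the infinitesimal generator of a theory may depend nonlinearly on arbitrarily many derivatives of the path and the gauge field.
It need not be elliptic, self-adjoint, or bounded relative to~$Q$.
Linear differential equations in Fr\'echet spaces have no general existence theory, so one cannot simply deform the generator and solve.

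We use instead the point of view of Berwick-Evans and Pavlov~\cite{BEP}.
They define smooth 1-dimensional field theories by laws for \emph{cutting} bordisms, so that no collars are needed and theories satisfy descent.
They then use smoothness in families to pass to degenerate reparametrizations of a path \cite[Lemma~5.1]{BEP}.
Our degenerate reparametrization multiplies the odd vector field that defines the Euclidean structure by a function that is allowed to vanish.
Near a zero of this function paths become arbitrarily long.
Cutting them into pieces of a fixed length produces members of one compact finite-dimensional family, and the members at the zeros are constant paths.
For a gapped theory all but boundedly many pieces are therefore contractions, and the theory decays to zero with all its derivatives (Theorem~\ref{thmc}).

\subsection{Which field theories?}

The conjecture depends on a definition of field theory, and several are in use.
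As in~\cite{ST11}, we use projective tensor products, include bordisms of length zero, and impose no reflection positivity.
We depart from~\cite{ST11} in three ways.
First, as in~\cite{BEP}, state spaces are attached to points of~$X$ and not to germs of collars.
Second, we specify a theory by its values on points and intervals; see Remark~\ref{rmk:bordisms}.
Third, our sheaves of state spaces are locally direct summands of trivial Fr\'echet bundles, where \cite{ST11} allows general sheaves of complete locally convex modules.
Our class contains all locally trivial Fr\'echet bundles, and it also allows the dimension of the fibers to jump.
Some such freedom is necessary, since otherwise the isomorphism class of the state space would be a concordance invariant.
We do not prove a comparison with the collared definition.

\subsection{Earlier work}

Stolz--Teichner~\cite{ST04} and Hohnhold--Stolz--Teichner~\cite{HST} showed that spaces of field theories \emph{over a point} are classifying spaces for K-theory; see also Cheung~\cite{Cheung} and Ulrickson~\cite{Ulrickson}.
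Over a manifold, Dumitrescu~\cite{Dumitrescu} constructed field theories from superconnections, and Stoffel~\cite{Stoffel} treated twisted bundles on orbifolds.
Berwick-Evans constructed a cocycle map to KO-theory on a class of theories described by self-adjoint superconnections~\cite{BEindex}, and a model of twisted equivariant differential K-theory from low-energy effective gauged theories~\cite{BEgauged}.
These results do not determine when two arbitrary field theories over~$X$ are concordant.

Several of our tools are borrowed.
Describing an index by locally defined low-energy bundles is standard; see Gomi~\cite{Gomi}, who follows Furuta, and~\cite{BEclifford}.
The exponential in Section~\ref{sec:smoothing} comes from Atiyah--Singer~\cite{AS}.
The smooth projection of varying rank in Section~\ref{sec:rescale} is modeled on the splicings of Hofer--Wysocki--Zehnder~\cite{HWZ}.
Proposition~\ref{prop:dyson} is a super version of the Dyson series.

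\subsection{Notation and terminology}

The ground field~$\kk$ is $\R$ or~$\mathbf C$.
Eigenvalues are taken after complexification.
``Graded'' means $\Z/2$-graded, and $\epsilon$ denotes the grading involution.
The Clifford algebra $\mathrm{Cl}_n$ has anticommuting odd generators $e_1,\dots,e_{|n|}$ with $e_k^2=-\sign n$.
An operator is \emph{Clifford linear} if it supercommutes with them.
Supermanifolds are real and second countable.
Estimates on a function always concern its partial derivatives, in even and odd coordinates, at points of the reduced manifold.

Throughout, $G$ acts properly on~$X$, and ``invariant'' means $G$-invariant.
We use the usual consequences of the slice theorem~\cite{Palais}.
Each orbit has a neighborhood $G\times_{G_x}N$, with $G_x$ compact and $N$ a ball in a representation.
Invariant open covers admit locally finite invariant smooth partitions of unity.
Sections, metrics, and connections of equivariant vector bundles can be averaged to invariant ones.

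\subsection{Structure of the paper}

Section~\ref{sec:def} contains the definitions.
The analysis is confined to Section~\ref{sec:deform}, and K-theory first appears in Section~\ref{sec:K}.
Theorems \ref{thma} and~\ref{thmb} are proved in Section~\ref{sec:kernel}, using an approximation lemma whose proof is left to Section~\ref{sec:smoothing}.

\section{State spaces, superpaths, and field theories}\label{sec:def}

\subsection{Smooth Fr\'echet spaces}

Let $S$ be a supermanifold, possibly with corners.
A graded Fr\'echet space~$\sV$ defines a \emph{trivial bundle}, the sheaf $\Ci(-;\sV)$ on~$S$.
A morphism of trivial bundles is a continuous linear map $\sV\to\Ci(S;\sV')$, extended linearly over functions.
A \emph{Fr\'echet bundle} is obtained by gluing, over an open cover of~$S$, images of even idempotent endomorphisms of trivial bundles.
Fr\'echet bundles can be pulled back, and the completed projective tensor product~$\hot$ gives them a tensor product.
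Over a relatively compact open set, a finite partition of unity exhibits a Fr\'echet bundle as a summand of one trivial bundle.
Derivatives are always taken in such a presentation.

\begin{defn}
A \emph{state space}~$V$ consists of Fr\'echet bundles $V$ and $V^\vee$ and an even pairing $\langle-,-\rangle\colon V^\vee\otimes V\to\kk$.
An \emph{operator} $T\colon V_1\to V_2$ consists of morphisms $V_1\to V_2$, $v\mapsto Tv$, and $V_2^\vee\to V_1^\vee$, $w\mapsto wT$, such that $\langle wT,v\rangle=\langle w,Tv\rangle$.
A \emph{kernel} is a section of $V_2\otimes V_1^\vee$.
Kernels induce operators by means of the pairings, and an operator is \emph{nuclear} if it is locally induced by a kernel.
\end{defn}

A vector bundle of finite rank, paired with its dual, is a state space on which all operators are nuclear.
Kernels can be multiplied by operators on either side, and by one another.

Suppose that $V$ and $V^\vee$ are summands of trivial bundles with fibers $\sV$ and~$\sW$.
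Fix a compact set in a chart and an integer~$k$.
All sufficiently large continuous seminorms $p$ on~$\sV$ and $q$ on~$\sW$ satisfy $|\partial\langle w,v\rangle|\le q(w)p(v)$ on that set, for every derivative~$\partial$ of order at most~$k$ in the even coordinates.
Take them to be $\epsilon$-invariant, and call the seminorm $\|\cdot\|=p\otimes q$ on $\sV\hot\sW$ \emph{admissible}.
Admissible seminorms define the topology, and
\begin{equation}\label{eq:submult}
\|\kappa\kappa'\|\le\|\kappa\|\,\|\kappa'\|,
\end{equation}
whether the product is formed with the pairing or with one of these derivatives of it.

\subsection{Gauged superpaths}

Give $\R^{1|1}$ the group law $(t,\theta)(t',\theta')=(t+t'+\theta'\theta,\theta+\theta')$.
The odd vector field $D=\partial_\theta+\theta\partial_t$ is left invariant, and $D^2=\partial_t$.

\begin{defn}
A \emph{superpath}~$\gamma$ over a supermanifold~$S$ consists of an open set $U\subset S\times\R^{1|1}$, a principal $G$-bundle $P\to U$ with a connection along the fibers of $U\to S$, and an equivariant map $P\to X$.
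An \emph{isometry} of superpaths is a map $U\to U'$ that covers a map $S\to S'$ and relates $D$ to~$D$, together with a bundle map preserving the connections and the maps to~$X$.
\end{defn}

Isometries include base changes, restrictions to open subsets, translations, and gauge transformations.
Let $U^{[2]}\subset U\times_SU$ be the supermanifold with boundary of pairs $(b,a)$ whose reduced times satisfy $t_a\le t_b$ and bound a segment contained in~$U$.
Define the space $U^{[3]}$ of triples $(c,b,a)$ similarly.

For a function $y=y_0(t)+\theta y_1(t)$, possibly with parameters, put
\begin{equation}\label{eq:int}
\int_a^b y=\int_{t_a}^{t_b}y_1(t)\,dt+\theta_b\,y_0(t_b)-\theta_a\,y_0(t_a).
\end{equation}
This equals $Y(b)-Y(a)$ for any $Y$ with $DY=y$.
Hence it is invariant under isometries and additive under cutting.

An equivariant state space~$V$ over~$X$ pulls back to~$P$ and descends to a state space $V_\gamma$ over~$U$.
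Invariant functions and operators descend in the same way.

\subsection{The definition of a field theory}

\begin{defn}\label{def:eft}
A \emph{gauged $1|1$-dimensional Euclidean field theory of degree~$n$ over~$X$} consists of an equivariant state space~$V$ over~$X$, an action of $\mathrm{Cl}_n$ on~$V$ by invariant operators, and for each superpath~$\gamma$ an even Clifford linear operator
$$E(b,a)=E_\gamma(b,a)\colon a^*V_\gamma\to b^*V_\gamma\qquad\text{over }U^{[2]}.$$
We require that
\begin{enumerate}
\item $E_\gamma$ is natural with respect to isometries;
\item $E(a,a)=1$, and the \emph{cutting law} $E(c,a)=E(c,b)E(b,a)$ holds over $U^{[3]}$;
\item $E(b,a)$ is nuclear where $t_a<t_b$.
\end{enumerate}
An isomorphism of field theories is an even, invariant, Clifford linear isomorphism of state spaces that intertwines these operators.
\end{defn}

Field theories have direct sums and pull back along equivariant maps.
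Two theories over~$X$ are \emph{concordant}, written $E_0\sim E_1$, if they are isomorphic to the restrictions to $X\times\{0\}$ and $X\times\{1\}$ of a theory over $X\times\R$.

\begin{rmk}\label{rmk:bordisms}
In terms of bordisms, $V$ and $V^\vee$ are the values on the two oriented points, and the pairing is the value on the elbow of length zero.
Condition~(3) provides the value on the opposite elbow, which has positive length; this value is unique by Lemma~\ref{lem:unique}.
In degree zero, the value on a circle is obtained by cutting it open and contracting the resulting kernel.
\end{rmk}

\begin{ex}\label{ex:tran}
Let $M\to X$ be an equivariant bundle of graded $\mathrm{Cl}_n$-modules of finite rank, with an invariant connection~$\nabla$ preserving this structure.
Together with the connection on~$P$, it induces a fiberwise connection on~$M_\gamma$.
Along an interval, the equation $\nabla_Dy=0$ has a unique solution with a given value at~$a$ \cite{Dumitrescu}.
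Evaluating that solution at~$b$ defines a field theory $\Tran(M,\nabla)$.
\end{ex}

\subsection{Descent for field theories}

The following is the analog of \cite[Theorem~C]{BEP}.

\begin{lem}\label{lem:descent}
Field theories on the members of an invariant open cover of~$X$, with isomorphisms on overlaps satisfying the cocycle condition, glue to a field theory over~$X$.
\end{lem}

\begin{proof}
The state spaces glue by definition.
Near a given point of $U^{[2]}$, cut the interval at finitely many interior points so that each piece maps to one member of the cover.
Define $E(b,a)$ as the product of the values on the pieces.
By the cutting law, the product does not change if we insert a cut or move a cut slightly.
Any two subdivisions can be compared by these moves, so the local definitions agree and are natural.
Cutting at~$b$ gives~(2).
An interval of positive length has a piece of positive length, which gives~(3).
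\end{proof}

After reparametrizing~$\R$, a concordance is constant near its ends.
So Lemma~\ref{lem:descent} implies that concordance is an equivalence relation.

\section{Deformations of field theories}\label{sec:deform}

In this section $E$ is a field theory over~$X$ with state space~$V$.
After describing its spectrum, we construct two ways of deforming it.

\subsection{The supercharge and its spectrum}

Take the family of constant superpaths over $S=X$, with trivial bundle and connection.
By translation invariance $E(b,a)=T(a^{-1}b)$, where $T(t,\theta)$ is a smooth family of invariant operators on~$V$, defined for $t\ge0$ and satisfying $T(\zeta\zeta')=T(\zeta')T(\zeta)$.
Write $T(t)=T(t,0)$, and define the \emph{supercharge} by $T(0,\theta)=1+\theta Q$.
It is odd, invariant, and Clifford linear, and it commutes with~$T(t)$.
Taking $\zeta=(0,\theta)$ and $\zeta'=(0,\theta')$ gives $T'(0)=-Q^2$, so $T'(t)=-Q^2T(t)$.
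The supercharge of $\Tran(M,\nabla)$ is zero.

The \emph{energy} of an eigenvalue~$\lambda$ of $Q_x$ on~$V_x$ is $\re\lambda^2$.
We say that $E$ is \emph{gapped at~$x$} if all energies at~$x$ are positive.
Let $X_r$ be the set of points at which $r$ is not an energy.

\begin{lem}\label{lem:spec}
\begin{enumerate}
\item At each point only finitely many energies lie below any given bound.
\item The set $X_r$ is open and invariant.
Over it there is an even, invariant, Clifford linear, nuclear idempotent $\Pi^r$ that commutes with~$Q$.
Its image $V^r$ is a vector bundle of finite rank, whose fibers are the sums of the generalized eigenspaces of energy less than~$r$.
For $r<r'$ we have $\Pi^r\Pi^{r'}=\Pi^{r'}\Pi^r=\Pi^r$.
\item If $E$ is gapped at~$x$ and the kernel $\kappa\in V_x\hot V_x^\vee$ induces $T_x(1)$, then $\kappa^L\to0$ as $L\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Grothendieck, each element of a completed projective tensor product of Fr\'echet spaces is a sum $\sum c_j^2\,v_j\otimes w_j$, with $c_j\ge0$, $\sum c_j^2<\infty$, and bounded sequences $v_j$, $w_j$ \cite[Theorem~45.1]{Treves}.
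On a small open set $O\subset X$, apply this to a kernel for~$T(1)$ in $\Ci(O;\sV\hot\sW)=\Ci(O;\sV)\hot\sW$.
After applying the idempotents that define $V$ and~$V^\vee$, the $v_j$ and $w_j$ are bounded sequences of sections of these bundles.
Thus $T(1)=\alpha\beta$, where
$$\alpha\colon\ell^2\to V,\quad\alpha(y)=\sum c_jy_jv_j,\qquad\qquad\beta\colon V\to\ell^2,\quad\beta(v)=(c_j\langle w_j,v\rangle)_j.$$
The matrix $A=\beta\alpha=(c_ic_j\langle w_i,v_j\rangle)$ is a smooth function from~$O$ to the Hilbert--Schmidt operators.

For nonzero eigenvalues, $\alpha$ identifies the generalized eigenspaces of $A_x$ with those of $T_x(1)$.
The latter are therefore finite-dimensional.
They are preserved by~$Q$, and $T(t)=e^{-tQ^2}$ on them.
Conversely, $Qv=\lambda v$ implies $T(t)v=e^{-t\lambda^2}v$.
So the nonzero spectrum of the compact operator $A_x$ consists of the numbers $e^{-\lambda^2}$.
This proves~(1) and shows that $X_r$ is open.

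Let $h(z)=z^{-1}$ for $|z|>e^{-r}$ and $h(z)=0$ for $|z|<e^{-r}$.
Over $O\cap X_r$, holomorphic functional calculus gives a smooth family $h(A)$ of locally constant finite rank, and $Ah(A)$ is a Riesz projection.
Hence $\Pi^r=\alpha h(A)\beta$ is a nuclear idempotent whose image is a vector bundle with the stated fibers.
Likewise $V_x^\vee\Pi^r$ is the corresponding sum of generalized eigenspaces for the right action of $T(1)$.
If $v$ annihilates $V_x^\vee\Pi^r$, then $\beta\Pi^rv=0$ and so $\Pi^rv=0$.
Thus the null space of $\Pi^r$ in $V_x$ is the annihilator of $V_x^\vee\Pi^r$, and symmetrically for~$V_x^\vee$.
It follows that $\Pi^r$ is determined by $T(1)$ and commutes with every operator that commutes with~$T(1)$.
This gives the rest of~(2).

For~(3), factor $\kappa$ in the same way.
Then $\kappa^L=\sum c_ic_j(A^{L-1})_{ij}\,v_i\otimes w_j$, so each seminorm of $\kappa^L$ is bounded by a multiple of the Hilbert--Schmidt norm of $A^{L-1}$.
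This tends to zero because $A$ has spectral radius less than one.
\end{proof}

\begin{lem}\label{lem:unique}
A kernel between pullbacks of~$V$ is determined by the operator it induces.
\end{lem}

\begin{proof}
Suppose that $\kappa$ induces zero.
For $t>0$, expand a local kernel for $T(t)$ as above.
Then $T(t)\kappa=\sum c_j^2\,v_j\otimes(w_j\kappa)=0$.
Since $T(t)\kappa$ is smooth in $t\ge0$, we get $\kappa=T(0)\kappa=0$.
\end{proof}

From now on we identify nuclear operators with their kernels.

\subsection{Nuclear perturbations}

\begin{prop}\label{prop:dyson}
Let $B$ be an odd, invariant, Clifford linear, nuclear operator on~$V$.
There is a field theory $E^B$ with state space~$V$ and supercharge $Q+B$.
The construction commutes with pullbacks, isomorphisms, and direct sums, and $E^B\sim E$.
\end{prop}

\begin{proof}
For each superpath, define even Clifford linear operators by
$$E_0=E,\qquad E_{m+1}(b,a)=\int_a^bE(b,z)B(z)E_m(z,a),$$
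where the integral~\eqref{eq:int} is taken in~$z$.
They are natural under isometries.
For $m\ge1$ they are nuclear on all of $U^{[2]}$ and vanish at $b=a$.
Splitting $\int_a^c=\int_a^b+\int_b^c$ gives, by induction,
\begin{equation}\label{eq:dysoncut}
E_m(c,a)=\sum_{i+j=m}E_i(c,b)E_j(b,a).
\end{equation}

We claim that $\sum_{m\ge1}E_m$ converges as a smooth kernel.
Fix a compact set in a chart of~$S$, a compact interval of times, an integer~$k$, and an admissible seminorm.
For a kernel~$u$ over $U^{[2]}$ and $R\ge1$, put
$$\|u\|_R=\max_\partial\ R^{-|\partial|}\sup e^{-R(t_b-t_a)}\|\partial u(b,a)\|,$$
where $|\partial|\le k$ is the order of~$\partial$ in the even coordinates.
The recursion is $E_{m+1}=IE_m$, where $I=I_1+I_2+I_3$ corresponds to the three terms of~\eqref{eq:int}.
Since $E(b,z)B(z)$ is a smooth kernel, \eqref{eq:submult} shows that $I_2$ and $I_3$ are bounded independently of~$R$.
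The norm of $I_1$ is $O(R^{-1})$.
Indeed, integrating the exponential weight gains a factor~$R^{-1}$, and differentiating a limit of integration gives a term with one derivative fewer on~$u$.

Now $I_2^2=0$, because $I_2u$ is a multiple of $\theta_b$ and depends only on the restriction of~$u$ to $\theta_b=0$.
Also, each $I_j$ preserves the multiples of~$\theta_a$, while $I_3$ takes values in them and annihilates them.
So a nonzero word in $I_2$ and~$I_3$ has length at most three.
It follows that $I^4$ has norm $O(R^{-1})$, and taking $R$ large proves the claim.

Put $E^B=\sum_{m\ge0}E_m$.
It satisfies the cutting law by~\eqref{eq:dysoncut}, and so it is a field theory.
On a constant path with $a=0$ and $b=(0,\theta)$, we have $E_1=\theta B$ and $E_m=0$ for $m\ge2$.
Hence the supercharge is $Q+B$.
Perturbing the pullback of~$E$ to $X\times\R$ by $sB$, where $s\in\R$, gives the concordance.
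\end{proof}

\subsection{Degenerating the Euclidean structure}\label{sec:rescale}

We first construct a line that disappears smoothly.
Choose smooth functions $\chi_j$ on~$\R$, for $j\ge0$, such that $\sum\chi_j^2=1$ on $(0,\infty)$ and
$$\supp\chi_0\subset[1/2,\infty),\qquad\supp\chi_j\subset[2^{-j-1},2^{-j+1}]\quad(j\ge1),\qquad|\chi_j^{(k)}|\le C_k2^{jk}.$$
Let $\sq$ be the Fr\'echet space of sequences that are $O(2^{-Nj})$ for all~$N$, paired with itself in the usual way.
The tridiagonal matrix $(\chi_i(s)\chi_j(s))$ is an idempotent operator on the trivial bundle $\R\times\sq$.
Its image is a state space~$\mathbb L$ over~$\R$ that is canonically~$\kk$ for $s>0$ and has zero fibers for $s\le0$.
Recall that $\sq\hot\sV$ is the space of sequences in~$\sV$ with the same decay in every seminorm.

\begin{thm}\label{thmc}
Let $f\colon X\to\R$ be smooth and invariant, and suppose that $E$ is gapped at every point of $f^{-1}(0)$.
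There is a field theory $R_fE$ with state space $f^*\mathbb L\otimes V$ whose supercharge over $\{f>0\}$ is $f^{-1}Q$.
The construction commutes with pullbacks, isomorphisms, and direct sums, and $R_1E=E$.
\end{thm}

We begin with the construction away from the zeros of~$f$.
Given a superpath~$\gamma$, let $g$ be the even function on~$U$ induced by~$f$.
The odd vector field $gD$ has a flow~$\Phi$, which maps a neighborhood of $U\times\{0\}$ in $U\times\R^{1|1}$ to~$U$.
In coordinates $\zeta=(\tau,\vartheta)$ on~$\R^{1|1}$, it is given by $\Phi^*=(1+\vartheta gD)\exp(\tau(gD)^2)$, where the exponential denotes the flow of an even vector field.
The map~$\Phi$ relates $D$ to~$gD$, and $\Phi(z,\zeta\zeta')=\Phi(\Phi(z,\zeta),\zeta')$.

Pulling back the bundle, the connection, and the map to~$X$ along~$\Phi$ gives a superpath $\Phi^*\gamma$ \emph{over~$U$}.
This makes sense even where $g$ vanishes.
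Put $\Gamma(z,\zeta)=E_{\Phi^*\gamma}(\zeta,0)$ for $\tau\ge0$.
Naturality and the cutting law give
\begin{equation}\label{eq:cocycle}
\Gamma(z,\zeta\zeta')=\Gamma(\Phi(z,\zeta),\zeta')\,\Gamma(z,\zeta).
\end{equation}

Let $U_+=\{g>0\}$.
For $(b,a)\in U_+^{[2]}$ there is a unique $\zeta(b,a)$ with $\Phi(a,\zeta(b,a))=b$.
As functions of~$b$, its coordinates satisfy $gD\vartheta=1$ and $gD\tau=\vartheta$, so
\begin{equation}\label{eq:zeta}
\vartheta(b,a)=\int_a^bg^{-1},\qquad\tau(b,a)=\int_a^bg^{-1}\,\vartheta(-,a).
\end{equation}
Define $\widetilde E(b,a)=\Gamma(a,\zeta(b,a))$.
By~\eqref{eq:cocycle} this is a field theory over $\{f>0\}$.
By~\eqref{eq:zeta} its supercharge is $f^{-1}Q$.

Now fix a box $\Sigma=\Sigma_0\times[t_0,t_1]$ in the reduced manifold of~$U$, with $\Sigma_0$ compact in a chart of~$S$.
For a reduced point $(b,a)$ of $U_+^{[2]}$ with $a,b\in\Sigma$, put
$$\mu=\min\Bigl(1,\ \min_{[t_a,t_b]}g\Bigr),\qquad\ell=\int_{t_a}^{t_b}g^{-2}\,dt.$$
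Thus $\ell$ is the reduced value of~$\tau$, the new length of the interval.

\begin{lem}\label{lem:decay}
Given a derivative~$\partial$, a continuous seminorm on kernels, and $\ell_0>0$, there are $C,N,\nu>0$ such that
\begin{equation}\label{eq:kerdecay}
\|\partial\widetilde E(b,a)\|\le C\mu^{-N}e^{-\nu\ell}\qquad\text{whenever }\ell\ge\ell_0.
\end{equation}
Given $\partial$ and a continuous seminorm~$p$ on~$\sV$, there are $N,\nu>0$ and a continuous seminorm~$p'$ such that
\begin{equation}\label{eq:opdecay}
p(\partial\widetilde E(b,a)v)\le\mu^{-N}e^{-\nu\ell}\,p'(v)\qquad\text{for all }\ell\ge0.
\end{equation}
The same holds for the right action on~$\sW$.
\end{lem}

\begin{proof}
Shrink $U$ to a product neighborhood of~$\Sigma$, and multiply $g$ by a compactly supported function of~$t$ that equals one near $[t_0,t_1]$.
This does not change $\widetilde E$ near the box, and it makes the flow complete.

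By~\eqref{eq:zeta}, each derivative of $\zeta$ at $(b,a)$ is $O(\mu^{-N})$ for some~$N$.
The same bound holds at $(z,a)$ for $z$ between $a$ and~$b$.
For a constant $\tau_0\in[0,\ell]$, the point $z=\Phi(a,(\tau_0,0))$ solves $\zeta(z,a)=(\tau_0,0)$.
The reduced Jacobian of~$\zeta$ in~$z$ is $\mathrm{diag}(g^{-2},g^{-1})$, whose inverse is bounded.
By implicit differentiation, each derivative of $a\mapsto\Phi(a,(\tau_0,0))$ is $O(\mu^{-N})$ for some~$N$, \emph{uniformly in~$\tau_0$}.

We may assume that the seminorm is admissible on~$\Sigma$ for the order~$k$ of~$\partial$.
Let $\kappa_L(z)=\Gamma(z,(L,0))$ for integers $L\ge1$.
If $z\in\Sigma$ and $g(z)=0$, the member of the family $\Phi^*\gamma$ at~$z$ is a constant path with trivial connection, at a point $x\in f^{-1}(0)$.
So $\kappa_1(z)=T_x(1)$, and $\kappa_L(z)=\kappa_1(z)^L$ tends to zero by Lemma~\ref{lem:spec}(3).
Cover the compact set $\Sigma\cap g^{-1}(0)$ by finitely many sets on each of which some $\kappa_L$ has seminorm at most~$1/4$.
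By~\eqref{eq:submult}, a common multiple~$L$ of these integers works on the whole set.
By continuity there is $\eta>0$ such that
$$\|\kappa_L(z)\|\le1/2\qquad\text{for }z\in\Sigma\text{ with }|g(z)|\le\eta.$$

We now cut the interval.
Let $m=\max(0,\lfloor\ell/L\rfloor-1)$ and $a_j=\Phi(a,(jL,0))$.
Near the given point, \eqref{eq:cocycle} gives
$$\widetilde E(b,a)=\Gamma\bigl(a_m,(\tau-mL,\vartheta)\bigr)\,\kappa_L(a_{m-1})\cdots\kappa_L(a_0).$$
The first factor has length in $[\min(\ell_0,L),2L]$.
So every factor is a fixed smooth kernel, evaluated in a fixed compact set.
By the chain rule, the derivatives of order at most~$k$ of the factors, and of the pairings between them, are $O(\mu^{-N})$, uniformly in~$j$.

A step that begins where $g\ge\eta$ advances $t$ by at least a fixed positive amount.
Hence the number of such steps is bounded.
The Leibniz rule expresses $\partial\widetilde E$ as a sum of at most $(2m+1)^k$ terms, in each of which at most $k$ factors or pairings are differentiated.
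In each term, all but boundedly many factors have seminorm at most~$1/2$.
So \eqref{eq:submult} bounds the sum by $C\mu^{-kN}(2m+1)^k2^{-m}$.
Since $m\ge\ell/L-2$, this proves~\eqref{eq:kerdecay}.

For $\ell\ge1$, estimate~\eqref{eq:opdecay} follows from~\eqref{eq:kerdecay}.
For $\ell\le1$ it follows from the chain rule, since each derivative of the operator~$\Gamma$ is equicontinuous on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Define $R_fE$ by the matrix with entries
$$E_{ij}(b,a)=\chi_i(g(b))\,\chi_j(g(a))\,\widetilde E(b,a)$$
on $U_+^{[2]}$, extended by zero.
We must show that it is a smooth operator on $\sq\hot\sV$ and $\sq\hot\sW$, and that it is nuclear on intervals of positive length.

Work in a box.
On the support of $E_{ij}$ we have $2^i,2^j\le2/\mu$ and $g(a)\ge2^{-j-1}$.
Since $|\partial_t(g^{-1})|\le Cg^{-2}$, we also have
$$\mu^{-1}\le1+g(a)^{-1}+C\ell\le C'2^j(1+\ell).$$
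Combining this with~\eqref{eq:opdecay}, and enlarging~$N$ to account for derivatives of the $\chi$'s, we obtain for every~$N'$
$$2^{N'i}\,p(\partial E_{ij}v)\le C\mu^{-N-N'}e^{-\nu\ell}p'(v)\le C'\mu\,2^{(N+N'+1)j}p'(v).$$
Because of the factor~$\mu$, all derivatives of $E_{ij}v$ tend to zero at the frontier of $U_+^{[2]}$.
So the extension by zero is smooth and vanishes to infinite order outside $U_+^{[2]}$.
The powers of two show that the matrix maps $\sq\hot\sV$ continuously to smooth functions with values in $\sq\hot\sV$.
Exchanging the roles of $a$ and~$b$ treats the right action.

Next suppose that $t_b-t_a\ge d>0$.
Since $g$ is bounded and Lipschitz on the box, $\ell\ge c/\mu$ for some $c>0$.
Indeed, if $\mu<1$ then $\ell\ge\int_0^{d/2}(\mu+Ct)^{-2}\,dt$.
By~\eqref{eq:kerdecay}, every derivative of the kernel $E_{ij}$ is then $O(\mu^{N'})$ for all~$N'$, and hence $O(\mu\,2^{-N'(i+j)})$ for all~$N'$.
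So the entries form a smooth kernel with values in $\sq\hot\sq\hot\sV\hot\sW$.

At $b=a$ the matrix is the idempotent that defines the state space.
The cutting law holds on $U_+^{[3]}$ because $\sum\chi_j(g(b))^2=1$.
At every other point both of its sides vanish to infinite order.
The remaining assertions are immediate from the construction.
\end{proof}

\begin{cor}\label{cor:gapped}
A gapped field theory is concordant to zero.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmc} to its pullback to $X\times\R$, with $f(x,s)=s$.
\end{proof}

\section{From field theories to K-theory and back}\label{sec:K}

\subsection{Cycles and cutoffs}

\begin{defn}
A \emph{cycle} $(H,F)$ of degree~$n$ over~$X$ consists of a countably generated, graded, $G$-equivariant Hilbert $\mathrm C_0(X)$-module~$H$, with an action of $\mathrm{Cl}_n$ in which the generators are invariant unitaries, and an odd, invariant, Clifford linear, self-adjoint bounded operator~$F$.
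We require $F^2-1$ to be \emph{locally compact}, that is, compact after multiplication by any compactly supported function.
A \emph{homotopy} is a cycle over $X\times[0,1]$.
The group of homotopy classes is $\K_G^n(X)$.
\end{defn}

This is Kasparov's representable K-theory $\mathrm{RKK}^G(X;\mathrm{Cl}_n,\kk)$ \cite{Kasparov}; properness allows one to make $F$ exactly invariant by averaging.
See~\cite{EM} for the comparison with other definitions.
The inverse of $(H,F)$ is the \emph{opposite} cycle $(H^\op,-F)$, where $H^\op$ has grading $-\epsilon$ and Clifford generators~$-e_k$.
We use two standard homotopies.
\begin{enumerate}
\item[(H1)] If $F-F'$ is locally compact, the cycles $(H,F)$ and $(H,F')$ are homotopic, by linear interpolation.
\item[(H2)] If a closed submodule $H'\subset H$ is preserved by all the structure and contains the image of $F^2-1$, then $(H',F)$ is homotopic to $(H,F)$.
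The homotopy is the module of paths in~$H$ that end in~$H'$.
\end{enumerate}

For a cycle and $0<r<1$, let $X_r$ be the invariant open set on which $r$ is not in the spectrum of~$F_x^2$.
Over it, the spectral projection $\Pi^r$ of $F^2$ for $[0,r)$ has as its image a continuous vector bundle $H^r$ of finite rank.
A \emph{smooth cycle} is a cycle with smooth structures on all the bundles~$H^r$, such that the inner products, the gradings, the actions, the operator~$F$, and the inclusions $H^r\subset H^{r'}$ are smooth.

Fix a smooth odd function $\xi\colon\R\to[-1,1]$ with $\xi'>0$ on $(-1,1)$ and $\xi=1$ on $[1,\infty)$.
For a smooth invariant function $\delta\colon X\to(0,1)$, put $F_\delta=\xi(F/\delta)$, and let $H_\delta$ be the closure of the image of $1-F_\delta^2$.
By (H1) and~(H2), the \emph{truncation} $(H_\delta,F_\delta)$ is homotopic to $(H,F)$.
The next lemma is proved in Section~\ref{sec:smoothing}.

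\begin{lem}\label{lem:smooth}
Let $(H,F)$ be a cycle over~$X$ that is smooth over an invariant neighborhood of a closed invariant set~$Z$, possibly empty.
Then it is homotopic to a smooth cycle that is smoothly isomorphic, near~$Z$, to a truncation of $(H,F)$.
\end{lem}

The following definition applies to the projections $\Pi^r$ of a field theory, with $r>0$, and to those of a smooth cycle, with $0<r<1$.

\begin{defn}
A \emph{cutoff} is a locally finite invariant smooth partition of unity $\{\rho_i\}$ together with levels~$r_i$ such that $\supp\rho_i\subset X_{r_i}$.
We denote it by the operator $\varphi=\sum\rho_i\Pi^{r_i}$.
\end{defn}

Cutoffs exist because the sets $X_r$ cover~$X$.
Let $I(x)$ be the finite set of indices with $x\in\supp\rho_i$.
Choose an invariant neighborhood $O_x$ of~$x$ that lies in $X_{r_i}$ for $i\in I(x)$ and misses the other supports.
Over~$O_x$, the nested projections $\Pi^{r_i}$, $i\in I(x)$, split the largest of their images into a direct sum of smooth bundles, which we call \emph{layers}.
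On each layer $\varphi$ acts by a smooth invariant function with values in $[0,1]$.
On the lowest layer this function is~$1$.

Metrics and connections on the layers can be chosen \emph{consistently}, as follows.
Choose invariant ones on the layers over each~$O_x$, take direct sums, and combine them with an invariant partition of unity subordinate to the~$O_x$.
Every $O_x$ that meets $\supp\rho_i$ has $i\in I(x)$.
So we obtain a metric or connection on the image of $\Pi^{r_i}$ over a neighborhood of $\supp\rho_i$.
Where two of these are defined, the projection onto the smaller bundle is orthogonal or parallel, and the smaller bundle carries the induced structure.
Finally, shrink each $O_x$ into these neighborhoods.

\subsection{The index of a field theory}

Let $E$ be a field theory with a cutoff~$\varphi$.
On the image of $\Pi^{r'}-\Pi^r$, for $0<r<r'$, the eigenvalues of~$Q$ have positive energy and hence nonzero real part.
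Holomorphic functional calculus defines there an involution $J=\sign\re Q$.
It is odd, invariant, and Clifford linear, and it is real if $\kk=\R$.
On each bundle~$V^r$, put
$$F=\sum\rho_i\,J(1-\Pi^{r_i}).$$
Thus $F$ vanishes on the lowest layer and equals $(1-\varphi)J$ on the others.

Choose consistent invariant inner products on the layers for which $\epsilon$, the~$e_k$, and, on all but the lowest layer, $J$ are unitary.
They exist because these operators generate a finite group and the conditions are preserved by convex combinations.
Let $H$ be the Hilbert module with fibers $H_x=\varphi V_x$ that is generated by the compactly supported sections of the bundles $V^{r_i}$ over $\{\rho_i>0\}$.
Then $F$ is self-adjoint on~$H$, and $1-F^2=2\varphi-\varphi^2$ is locally compact.
So $(H,F)$ is a cycle.
It is a smooth cycle, since each of its spectral bundles is locally a sum of layers.

\begin{lem}
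The class $\ind E=[H,F]$ is independent of the choices.
It defines a natural homomorphism $\ind\colon\EFT^n_G[X]\to\K^n_G(X)$.
\end{lem}

\begin{proof}
Given cutoffs $\varphi_0$ and~$\varphi_1$, use the cutoff $(1-\omega(s))\varphi_0+\omega(s)\varphi_1$ over $X\times\R$, where $\omega$ rises from $0$ for $s\le1/3$ to $1$ for $s\ge2/3$.
The patching procedure gives inner products that agree with prescribed ones near $s=0$ and $s=1$.
The resulting cycle is a homotopy, which proves independence.
Cutoffs and inner products pull back along equivariant maps, so the index is natural.
Applied to a concordance, the construction gives a homotopy.
Finally, a cutoff for a direct sum is a cutoff for each summand, so the index is additive.
\end{proof}

For example, $\ind\Tran(M,\nabla)=[M,0]$, which in degree zero is the class $[M^+]-[M^-]$.

\subsection{The field theory of a smooth cycle}

\begin{prop}\label{prop:theta}
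Let $(H,F)$ be a smooth cycle with a cutoff~$\psi$.
There is a field theory $\Theta$ whose state space is locally the sum of the state spaces $\psi^*\mathbb L\otimes M$ over the layers~$M$, where $\psi$ is regarded as a function on each layer.
Its fibers are $\psi H_x$, its supercharge is $\psi^{-1}F$, and $\ind\Theta=[H,F]$.
\end{prop}

\begin{proof}
Choose consistent invariant connections on the layers that preserve the grading and the Clifford action.
For a layer $M$ over~$O_x$, let $\psi_M$ be the function by which $\psi$ acts.
The theory $\Tran(M,\nabla)^F$ of Example~\ref{ex:tran} and Proposition~\ref{prop:dyson} has supercharge~$F$.
If $M$ is the lowest layer, then $\psi_M=1$.
Otherwise $F$ is self-adjoint and invertible on~$M$, so the theory is gapped.
In both cases Theorem~\ref{thmc} applies, and we put
$$\Theta_x=\bigoplus_MR_{\psi_M}\bigl(\Tran(M,\nabla)^F\bigr).$$

If $y\in O_x$, then $I(y)\subset I(x)$.
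Near~$y$, each layer for~$y$ is a sum of layers for~$x$ with the same function~$\psi_M$, and the remaining layers for~$x$ have $\psi_M=0$.
Our constructions commute with direct sums, so $\Theta_x\cong\Theta_y$ near~$y$.
These isomorphisms are the identity on the fibers $\psi H_z$, so they agree with one another and satisfy the cocycle condition.
Lemma~\ref{lem:descent} now gives~$\Theta$.

To compute the index, choose a cutoff~$\varphi$ for~$\Theta$ and use the inner product of~$H$.
The energies in a layer~$M$ tend to infinity at the zeros of~$\psi_M$.
So each spectral projection of~$\Theta$ is locally an orthogonal projection in a sum of layers with $\psi_M>0$.
It extends by zero to a locally compact projection on~$H$ that commutes with~$F$ and whose image contains $\ker F_x$.
We have $J=\sign F$, so the index is represented by $(1-\varphi)\sign F$ on the closure of~$\varphi H$.
By~(H2) we may replace this module by~$H$.
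There the operator differs from~$F$ by a locally compact operator, and (H1) completes the proof.
\end{proof}

\section{Field theories of index zero}\label{sec:kernel}

We cancel the low-energy states of a theory against an oppositely graded copy of them.
When the index vanishes, this copy is concordant to zero.

\begin{proof}[Proof of Theorem~\ref{thmb}]
The first assertion is Corollary~\ref{cor:gapped}.
If $E'\sim0$ and $(E\oplus E')^B$ is gapped, then
\begin{equation}\label{eq:chain}
E\sim E\oplus E'\sim(E\oplus E')^B\sim0,
\end{equation}
so $\ind E=0$.

Conversely, suppose that $\ind E=0$, and let $(H,F)$ be the smooth cycle built from a cutoff~$\varphi$.
There is a cycle over $X\times\R$ that is the pullback of $(H,F)$ for $s<1/3$ and is zero for $s>2/3$.
Apply Lemma~\ref{lem:smooth} with $Z=X\times\{0,1\}$, and apply Proposition~\ref{prop:theta} to the opposite of the resulting smooth cycle.
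We obtain a field theory over $X\times\R$ that vanishes at $s=1$.
Its restriction $E'$ to $s=0$ is therefore concordant to zero.
The fibers and the supercharge of~$E'$ are
$$V'_x=(\psi H_x)^\op,\qquad Q'=-\psi^{-1}F_\delta,$$
where $\psi$ is a cutoff for a truncation $(H_\delta,F_\delta)$, extended by zero to~$H$.
On each fiber, $\psi$ is a function of~$F^2$ that equals~$1$ on $\ker F$.

The perturbation has two parts.
For the first, choose a second cutoff $\varphi'=\sum\rho'_j\Pi^{r'_j}$ for~$E$ such that $r'_j>r_i$ whenever $\supp\rho'_j$ meets $\supp\rho_i$.
This is possible by local finiteness.
The operator $\varphi'(F-Q)$ is nuclear, and we put
$$Q_1=Q+\varphi'(F-Q)=\varphi'F+(1-\varphi')Q.$$
At a point~$x$, we have $H_x=V_x^r$ for the largest level $r=r_i$ with $\rho_i(x)>0$.
The decomposition $V_x=H_x\oplus\ker\Pi^r$ is preserved by~$Q_1$, and $Q_1=F$ on~$H_x$.
On $\ker\Pi^r$, each eigenvalue of~$Q_1$ is a convex combination of an eigenvalue $\lambda$ of~$Q$ of positive energy and the number $\sign\re\lambda$.
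These two numbers lie in the same convex component of $\{z:\re z^2>0\}$.
So all eigenvalues of~$Q_1$ on $\ker\Pi^r$ have positive energy.

For the second part, choose a smooth real function~$\omega$ that vanishes near~$0$ and has $\omega(1)=1$.
Then $\omega(\psi)$ defines odd Clifford linear maps $H_x\to V_x'$ and $V'_x\to H_x$.
Extend the first by zero on $\ker\Pi^r$.
These maps form invariant nuclear operators between $V$ and~$V'$.
Indeed, locally each layer of~$\psi$ is a sum of layers of~$\varphi$, so it is the image of a nuclear idempotent on~$V$.
It is also a summand of~$V'$ wherever $\psi$ is positive on it, and its coefficient $\omega(\psi)$ is supported in that open set.

Let $B$ be the nuclear operator for which the supercharge of $(E\oplus E')^B$ is
$$\begin{pmatrix}Q_1&\omega(\psi)\\ \omega(\psi)&-\psi^{-1}F_\delta\end{pmatrix}.$$
We have already treated the summand $\ker\Pi^r$.
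On the complementary summand $H_x\oplus V'_x$, which is finite-dimensional, the supercharge is self-adjoint.
So it suffices to show that it is invertible there.
Consider an eigenspace of~$F_x$ with eigenvalue~$\lambda$; on it, $\psi$ is a scalar.
If $\psi=0$, the eigenspace has no counterpart in~$V'_x$, and the supercharge acts by $\lambda\ne0$.
If $\psi>0$, the supercharge acts by a $2\times2$ matrix with determinant
$$-\psi^{-1}\lambda\,\xi(\lambda/\delta)-\omega(\psi)^2.$$
This is negative for $\lambda\neq0$, and it equals $-1$ for $\lambda=0$.
Hence $(E\oplus E')^B$ is gapped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
The index is surjective by Lemma~\ref{lem:smooth} and Proposition~\ref{prop:theta}.
By Theorem~\ref{thmb} and~\eqref{eq:chain}, a theory of index zero is concordant to zero.
If $\ind E_0=\ind E_1$, choose $E$ with the opposite index.
Then $E_0\sim E_0\oplus E\oplus E_1\sim E_1$.
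\end{proof}

\section{Smoothing of cycles}\label{sec:smoothing}

It remains to prove the approximation result used above.
We encode a cycle by a unitary, which can then be approximated entry by entry.

Let $H$ be a module as in the definition of a cycle.
Call an invariant unitary~$u$ on~$H$ \emph{symmetric} if it commutes with the~$e_k$, satisfies $\epsilon u\epsilon=u^*$, and has $u-1$ locally compact.
Let $H_u$ be the closure of the image of $u-1$.
Bounded continuous functions on the circle minus the point~$1$ act on~$H_u$ by functional calculus.
So we can define
$$F_u=\pi^{-1}\epsilon\log(-u),$$
using the principal branch.
The logarithm is odd and skew-adjoint and commutes with the~$e_k$, and $1-F_u^2$ is a continuous function of~$u$ that vanishes at~$1$.
Hence $(H_u,F_u)$ is a cycle.
Applied over $X\times[0,1]$, the construction takes homotopies of symmetric unitaries to homotopies of cycles.
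For a cycle $(H,F)$, the unitary $u=-\exp(\pi\epsilon F_\delta)$ is symmetric, and its cycle is the truncation $(H_\delta,F_\delta)$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $x\in X_r$.
On a small neighborhood $G\times_{G_x}N$ of its orbit, the bundle $H^r$ is isomorphic to $G\times_{G_x}(N\times H^r_x)$, compatibly with the metric, the grading, and the Clifford action.
To see this, average a trivialization over~$N$ and take its unitary part.
In particular, $H^r$ has a smooth structure there for which these data and the action are smooth.

We can therefore choose a countable, locally finite, invariant open cover $\{O_i\}$ and levels $r_i$ with $O_i\subset X_{r_i}$, together with such smooth structures on the bundles $M_i=H^{r_i}|_{O_i}$.
We arrange that each $O_i$ meeting~$Z$ lies in the set where the cycle is smooth and carries the given smooth structure.
No other compatibility is required.
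Choose smooth invariant functions $\rho_i$ supported in~$O_i$ with $\sum\rho_i^2=1$.
Choose $\delta$ so that $\delta^2<r_i$ on $\supp\rho_i$ for all~$i$.

Let $M=\bigoplus_i\mathrm C_0(O_i;M_i)$, and define $\iota\colon H\to M$ by $\iota v=(\rho_i\Pi^{r_i}v)_i$.
Put $u=-\exp(\pi\epsilon F_\delta)$.
On $H_u=H_\delta$ the operator $\iota^*\iota$ is the identity.
Hence
$$u_0=1+\iota(u-1)\iota^*$$
is a symmetric unitary on~$M$, and $\iota$ identifies its cycle with $(H_\delta,F_\delta)$.
The matrix entries of $u_0-1$ are continuous invariant sections of $\mathrm{Hom}(M_j,M_i)$ whose supports are closed in~$X$.
They are smooth on the complement of the sets $\supp\rho_l$ with $O_l\cap Z=\emptyset$, which is an invariant neighborhood of~$Z$.

Approximate these entries by smooth invariant sections, keeping their supports closed in~$X$ and leaving them unchanged on a fixed neighborhood of~$Z$.
Then average over the Clifford generators and over the involution $w\mapsto\epsilon w^*\epsilon$.
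With summable errors, this gives an invariant operator~$w$ that commutes with the~$e_k$ and satisfies $\epsilon w\epsilon=w^*$ and $\|w-u_0\|<1/2$.
The unitary parts $u_s$ of the invertible operators $(1-s)u_0+sw$ form a homotopy of symmetric unitaries, constant near~$Z$.
Near any point, $u_1$ is a smooth automorphism of a finite sum of the bundles~$M_i$ and is the identity on the other summands.
So the cycle of $u_1$ is smooth, and it has the required properties.
\end{proof}

\end{document}
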